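\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Solitons with and without helicoidal symmetry]{Rotating and translating solitons of the mean curvature flow with and without helicoidal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halldorsson found a two-parameter family of helicoidal surfaces in $\R^3$ that rotate, or equivalently translate, under the mean curvature flow. We determine which of them are embedded, and extend those containing the axis to every dimension. We then remove the helicoidal symmetry. We construct a properly embedded rotating surface in $\R^3$ with no continuous symmetry. We also construct two families of complete translating surfaces, one properly immersed and one embedded, that are periodic in the direction of motion and have no continuous symmetry. This answers a question of Chang and Ooi.
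\end{abstract}

\maketitle

\section{Introduction}

A family of immersed hypersurfaces in $\R^{n+1}$ is a mean curvature flow (MCF) if its normal velocity is $-H\n$, where $\n$ is a unit normal and $H=\dv\n$. The MCF moves a hypersurface along a Killing field $\xi$ exactly when
\begin{equation}\label{soliton}
-H=\langle \xi,\n\rangle .
\end{equation}
Such a hypersurface is a \emph{soliton}. It is a \emph{translator} if $\xi$ is constant and a \emph{rotator} if $\xi$ generates a rotation.

The best known translators are graphs: the tilted grim reapers, the bowl \cite{AW,CSS}, and the $\Delta$-wings, which lie in slabs \cite{Wang,BLT,HIMW}. Rotators are scarcer. The rotating plane curves are described in \cite{Hcsf}. The main theorem of Halldorsson's paper \cite[Theorem 4.1]{H} gives, for each pitch $h>0$, a one-parameter family of helicoidal surfaces in $\R^3$ that rotate with unit speed. The parameter is the distance $a$ to the axis. Because of their symmetry, these surfaces are also translators. Kim and Pyo \cite{KP} recovered them by another reduction and studied their asymptotics. Analogues in other spaces appear in \cite{LRS1,LRS2}.

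Halldorsson's surfaces are periodic in the direction in which they translate. Chang and Ooi \cite{CO} recently asked whether they are the only non-planar translators with this property. They proved that a complete properly immersed example with at most quadratic area growth per period is a plane, and they classified cylindrical ends under a Hessian bound. They also left open whether there is an infinite tower of $\Delta$-wings \cite[Remark 1.2]{CO}.

We strengthen Halldorsson's theorem in the following ways.
\begin{itemize}
\item His surface is embedded if and only if $a\le a_1(h)$, where $0<a_1(h)<\sqrt3\,h$ and the constant $\sqrt3$ is sharp. We also count the self-intersections. The existence of a threshold is asserted without proof in \cite[Figure 1]{H}.
\item His surface with $a=0$ has a properly embedded analogue in every dimension and for every finite pitch, and this analogue is not a product.
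\item In every $\R^n$ with $n\geq3$ there is a properly embedded rotator that is neither a translator nor a product. In $\R^3$ it has no continuous symmetry. We know of no earlier example of this kind.
\item The answer to the question of Chang and Ooi is no. For every speed and period there is a one-parameter family of properly immersed counterexamples, and a one-parameter family of complete embedded ones.
\end{itemize}
The embedded counterexamples are towers of sheets shaped like $\Delta$-wings, joined along a vertical line. They are simply connected and not proper, which is impossible for complete embedded minimal surfaces \cite{CM}. We do not know whether a counterexample can be both proper and embedded.

Section \ref{axis} contains the construction used throughout. It turns an ordered pair of barriers into a smooth soliton winding around an axis. In Section \ref{embedded} we treat the embeddedness of Halldorsson's surfaces. Section \ref{higher} gives the examples in higher dimensions and the rotators that do not translate. The periodic translators are constructed in Section \ref{periodic}.

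\section{Hypersurfaces winding around an axis}\label{axis}

Let $n\ge2$. Write points of $\R^{n+1}$ as $(x,z)$ with $x\in\R^n$, and put
\[
x_1+ix_2=re^{i\theta},\qquad x'=(x_3,\dots,x_n),\qquad \rho=|x|.
\]
Let $P=\{r=0\}\subset\R^n$, let $\Lambda=P\times\R$ be the axis, and let $\sigma$ be the half-turn $\theta\mapsto\theta+\pi$. Fix $h\in(0,\infty]$ and put $\eps=1/h$. A \emph{continuous symmetry} of a hypersurface is a nonzero Killing field that is everywhere tangent to it. The hypersurface is \emph{helicoidal with pitch $h$} if $\eps\partial_\theta+\partial_z$ is such a field.

For a smooth function $v$ on an open subset of $\R^n\setminus P$, let
\[
N_v=\{(x,z):\ \theta=v(x)+\eps z \mod 2\pi\}.
\]
This is a level set of the multivalued function $f=\theta-v-\eps z$. Put $u=v-\theta$ and
\[
W=\sqrt{\eps^2+|\nabla u|^2},\qquad
Q[u]=W\dv\frac{\nabla u}{W}=\Delta u-\frac{D^2u(\nabla u,\nabla u)}{W^2}.
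\]
The unit field $\n=Df/W$ is normal to every level set of $f$, and
\begin{equation}\label{normal}
\dv\n=-\frac{Q[u]}W,\qquad \langle\partial_z,\n\rangle=-\frac\eps W,\qquad
\langle\partial_\theta,\n\rangle=\frac{1-\partial_\theta v}{W}.
\end{equation}
We study the equation
\begin{equation}\label{main}
Q[v-\theta]=1.
\end{equation}
If $h<\infty$, it says that $N_v$ translates with velocity $-h\partial_z$. If $v$ is \emph{axial}, meaning $\partial_\theta v=0$, it says that the helicoidal hypersurface $N_v$ rotates with unit speed. When $\eps=0$ we always assume that $n\ge3$ and that all functions and domains are invariant under rotation about $P$.

Put $E=\eps^2+r^{-2}$. For axial $v$ we have $W^2=E+|\nabla v|^2$ and
\begin{equation}\label{axial}
Q[v-\theta]=\Delta v-\frac{D^2v(\nabla v,\nabla v)}{W^2}+\frac{v_r}{r^3W^2}.
\end{equation}
For $v=F(\rho)$ this becomes
\begin{equation}\label{radial}
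Q[F-\theta]=(n-1)\frac{F'}\rho+\frac{EF''+F'/(r^2\rho)}{E+F'^2}.
\end{equation}

A \emph{subsolution} is a function that is locally the maximum of finitely many smooth functions with $Q[v-\theta]\ge1$. A \emph{supersolution} is locally the minimum of finitely many with $Q[v-\theta]\le1$. Constants are supersolutions.

\begin{thm}\label{construction}
Let $\Omega\subset\R^n$ be a convex open set with $P\subset\Omega=\sigma\Omega$. Let $v_-\le v_+$ be a subsolution and a supersolution on $\Omega\setminus P$, both bounded near each point of $P$. Then \eqref{main} has a smooth solution with $v_-\le v\le v_+$, invariant under every rotation about $P$ that preserves $\Omega$ and $v_+$. Moreover,
\[
\Sigma_v=N_v\cup\Lambda\cup\sigma N_v
\]
is a smooth soliton, properly immersed in $\Omega\times\R$, with the following properties.
\begin{enumerate}
\item It is embedded if $v\circ\sigma=v$.
\item Its mean curvature vanishes exactly on $\Lambda$. Hence its continuous symmetries are tangent to $\Lambda$.
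\item It is diffeomorphic to $\R^n$ if $n=2$, or if $\Omega=\R^n$ and $v$ is axial.
\end{enumerate}
\end{thm}

Doubling a graph in the $\theta$-direction across the axis is a device used by Hoffman and White \cite{HW} for minimal disks. We need two lemmas. The first follows Korevaar's method \cite{Kor}; a gradient estimate based on the rotational Jacobi field also appears in \cite{CO}. When $\eps=0$, the balls in this lemma are taken in the variables $(r,x')$.

\begin{lem}\label{local}
At the center of a closed ball in $\Omega\setminus P$, the gradient of a solution of \eqref{main} is bounded in terms of $\eps$, the ball and the supremum of $|v|$ on it. On sufficiently small balls, the Dirichlet problem is solvable for all continuous boundary values.
\end{lem}

\begin{proof}
If $\eps>0$, put $y=x$, $t=-\eps z$, $\ell=h$ and $U=v-\theta$, using a local branch of $\theta$. If $\eps=0$, discard $z$ and put $y=(r,x')$, $t=\theta$, $\ell=r$ and $U=v$. In both cases $y$ has at least two components and the Euclidean metric is $dy^2+\ell^2dt^2$. Let $\xi=\partial_t$ and $Y^2=1+\ell^2|\nabla U|^2$. For $s\in[0,1]$, the graph $t=U(y)$ is a soliton for $s\xi$ exactly when
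\begin{equation}\label{killing}
\Big(\delta_{ij}-\frac{\ell^2U_iU_j}{Y^2}\Big)U_{ij}+(1+Y^{-2})\frac{\langle\nabla\ell,\nabla U\rangle}{\ell}=s .
\end{equation}
The case $s=1$ is \eqref{main}. On such a graph $\Sigma$, let $L=\Delta_\Sigma+s\langle\xi,\nabla_\Sigma\,\cdot\,\rangle$ and $J=\langle\xi,\n\rangle=\ell/Y>0$. The flow of $\xi$ preserves the equation, so $J$ solves its linearization:
\[
LJ=-|A|^2J\le0.
\]
For an ambient function $\varphi$ we have $L\varphi=\operatorname{tr}_\Sigma D^2\varphi+s\,\xi\varphi$.

Suppose $|U|\le M$ on $\{|y-y_0|\le\delta\}$, with $M\ge1$, and let
\[
\varphi=\frac{t-M}{4M}+1-\frac{|y-y_0|^2}{\delta^2}.
\]
On the graph, $\varphi\le1$ everywhere, $\varphi\le0$ on the boundary, and $\varphi\ge\frac12$ over $y_0$. So for $K>0$ the function $(e^{K\varphi}-1)/J$ has a positive interior maximum. At that point $Le^{K\varphi}\le0$, which gives $K|\nabla_\Sigma\varphi|^2\le-L\varphi\le C$. On the other hand,
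\[
\frac1{4M}=\xi\varphi\le C(|\nabla_\Sigma\varphi|+J).
\]
Here $C$ depends only on $\eps$ and the ball. Taking $K$ large in terms of $C$ and $M$ gives $J\ge1/(8CM)$ at the maximum point. This bounds $J$ from below over $y_0$, and proves the first claim.

Now take $\delta$ so small that $\delta|\nabla\ell|/\ell\le\frac14$ on the ball, and let $U_0$ be smooth on the closed ball. The leading matrix in \eqref{killing} has trace at least $1$. Hence for large $K$ the functions $sU_0\pm K(\delta^2-|y-y_0|^2)$ are upper and lower barriers for \eqref{killing} with boundary values $sU_0$. They bound $U$ and its boundary gradient. Since $LJ\le0$, the minimum of $J$ is attained on the boundary, so $U$ is bounded in $C^1$, uniformly in $s$. Higher estimates follow from \cite[Theorem 13.7]{GT} and Schauder theory. The linearization of \eqref{killing} has no term of order zero. So the method of continuity, starting from $U=0$ at $s=0$, solves the problem for $s=1$. Continuous boundary values follow by approximation, the comparison principle and the first claim.
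\end{proof}

The second lemma rests on two boundary regularity theorems.

\smallskip
(HS) Let $T$ be an area-minimizing integral $n$-current in a smooth Riemannian $(n+1)$-manifold, whose boundary is a smooth oriented submanifold $\Lambda$ with multiplicity one. Near each point of $\Lambda$, one of two alternatives holds. Either $T$ is a $C^1$ hypersurface with boundary $\Lambda$ and multiplicity one, or $T$ is carried by an oriented $C^1$ hypersurface that $\Lambda$ divides into two parts, with multiplicities $q$ and $q-1$ for some $q\ge2$. This is due to Hardt and Simon \cite{HS} in Euclidean space and to Steinbr\"uchel \cite{St} in general.

\smallskip
(A) There is $\eta=\eta(n)>0$ with the following property. Let $p\in\Lambda$, and let $N$ be a smooth properly embedded hypersurface of $\mathcal B_s(p)\setminus\Lambda$ with $p\in\overline N$, where $\mathcal B_s(p)$ is a Euclidean ball. Suppose that $s|H|\le\eta$ and that the area of $N$ is at most $\frac12+\eta$ times that of an $n$-disk of radius $s$. Then near $p$, $\overline N$ is a $C^1$ hypersurface with boundary $\Lambda$. This is a case of Allard's theorem \cite{All}.

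\begin{lem}\label{boundary}
If a solution $v$ of \eqref{main} on $\Omega\setminus P$ is bounded near each point of $P$, then $N_v\cup\Lambda$ is a $C^1$ hypersurface with boundary $\Lambda$.
\end{lem}

\begin{proof}
We work in a small ball $\mathcal B$ around $p\in\Lambda$. There $\dv\n=-1/W$ is bounded, because $W\ge\eps$ always and $W\ge1/r$ for axial $v$. Let $\Pi$ be the half-hyperplane $\theta=0$. Take $\theta\in(0,2\pi)$ off $\Pi$ and let $j=\lfloor f/2\pi\rfloor$, a bounded integer-valued function. Consider the vector measures $\mu=\n\,\mathcal H^n|_{N_v}$ and $\mu_\Pi=e_2\,\mathcal H^n|_\Pi$. Away from $\Lambda$,
\begin{equation}\label{jump}
Dj=\mu-\mu_\Pi .
\end{equation}

Since $\Lambda$ has codimension two, there are cutoffs $\chi_i$ that vanish near $\Lambda$, increase to $1$ off $\Lambda$, and satisfy $\int_{\mathcal B}|D\chi_i|\to0$. Test \eqref{jump} with $\chi_i\zeta\n$, where $0\le\zeta\in C^1_c(\mathcal B)$. In the limit,
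\[
\int_{N_v}\zeta\le\int_\Pi\zeta+C\int(|D\zeta|+\zeta).
\]
Thus $\mathcal H^n(N_v\cap\mathcal B_s(p))\le Cs^n$ for small $s$. The same cutoffs show that \eqref{jump} holds across $\Lambda$. So the multiplicity one current $T$ defined by $N_v$ has the same boundary as $\Pi$, namely $\Lambda$. They also show that
\begin{equation}\label{parts}
\int\zeta\,\n\cdot dDk=-\int k\dv(\zeta\n)
\end{equation}
for bounded $k\in BV(\mathcal B)$, since $|Dk|(\Lambda)=0$. By truncation, \eqref{parts} holds for all $k\in BV(\mathcal B)$. The competitors of $T$ correspond to the measures $\mu+Dk$, with $k$ integer-valued and compactly supported.

Suppose $\eps>0$. By \eqref{normal}, $\dv(e^{-hz}\n)=0$. Integrating over a smaller ball that contains the support of $k$, we get from \eqref{parts}
\[
\int e^{-hz}\,d|\mu|=\int e^{-hz}\,\n\cdot d(\mu+Dk)\le\int e^{-hz}\,d|\mu+Dk| .
\]
So $T$ minimizes area in Ilmanen's metric $e^{-2hz/n}\delta_{ij}$ \cite{Ilm}. It has multiplicity one, so the first alternative of (HS) holds.

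Suppose $\eps=0$. Dilate about $p$ by factors tending to infinity, obtaining $j_i$, $\mu_i$ and $\n_i$. Then $\dv\n_i\to0$ locally uniformly. By the area bound, a subsequence of $j_i$ converges in $L^1_{\rm loc}$ to some $j_\infty$, and $\mu_i$ converges weakly to $\mu_\infty=\mu_\Pi+Dj_\infty$. Let $k$ be as above and let $\zeta\ge0$ equal $1$ near its support. By \eqref{parts},
\begin{align*}
\int\zeta\,d|\mu_i|&\le\int\zeta\,d|\mu_\infty+Dk|-\int(j_i-j_\infty-k)\dv(\zeta\n_i)\\
&=\int\zeta\,d|\mu_\infty+Dk|+o(1).
\end{align*}
Together with lower semicontinuity, this shows that $\mu_\infty$ defines an area-minimizing current with boundary $\Lambda$. With $k=0$ it shows that $|\mu_i|\to|\mu_\infty|$.

The inequality $\langle\partial_\theta,\mu_i\rangle\ge0$ passes to the limit. On an oriented $C^1$ hypersurface containing $\Lambda$ in its interior, the normal component of $\partial_\theta/r$ tends to $1$ on one side of $\Lambda$ and to $-1$ on the other. So the second alternative of (HS) is impossible for the limit, which therefore has density $\frac12$ at $p$. Hence the area ratio of $N_v$ at $p$ is below $\frac12+\eta$ at arbitrarily small radii. Since $H$ is bounded, (A) applies.
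\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
Equation \eqref{main} is elliptic and involves only derivatives of $v$, so the weak and strong comparison principles hold. Lemma \ref{local} gives local solvability and, with interior regularity, compactness of bounded families of solutions. Perron's method \cite[Section 2.8]{GT} therefore applies. The supremum $v$ of all Perron subfunctions below $v_+$ is a smooth solution, and $v\ge v_-$. Its definition gives the stated invariance.

By Lemma \ref{boundary}, $N_v\cup\Lambda$ and its image under $\sigma$ are $C^1$ hypersurfaces with boundary $\Lambda$. They are closed in $\Omega\times\R$, and their tangent half-spaces along $\Lambda$ are opposite. So near each point of $\Lambda$ their union is a $C^1$ graph. Since $\sigma$ preserves $\partial_\theta$ and $\partial_z$, this graph solves \eqref{soliton} on both sides of $\Lambda$. It is then a weak solution across $\Lambda$, and is smooth by elliptic regularity.

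If $v\circ\sigma=v$, then $\sigma N_v$ is the level set $f=\pi$, which is disjoint from $N_v$. This proves (1). Off the axis $|H|=1/W>0$, while on the axis $\partial_\theta$ vanishes and $\partial_z$ is tangent. This proves (2).

If $n=2$, then $N_v$ is the universal cover of $\Omega\setminus\{0\}$. So $\Sigma_v$ consists of two simply connected surfaces joined along a line, and is diffeomorphic to the plane. If $v$ is axial and $\Omega=\R^n$, give $r$ the negative sign on $\sigma N_v$. Then $(r,x',z)$ maps $\Sigma_v$ bijectively to $\R^n$, and is a local diffeomorphism off $\Lambda$. Near a point of $\Lambda$ we may rotate so that $\Sigma_v$ is a graph $x_2=x_1g(x_1,x',z)$ with $g$ smooth. Then $r=x_1\sqrt{1+g^2}$, so the map is a local diffeomorphism there too. This proves (3).
\end{proof}

\section{Embedded helicoidal surfaces}\label{embedded}

Let $n=2$ and $h<\infty$. We recall the following from \cite[Sections 3 and 4]{H}. For each $a\ge0$ there is a complete plane curve $X_a$ at distance $a$ from the origin such that the surface $\{(e^{it}X_a,ht)\}$ rotates with unit speed. The curve is unique up to rotation and orientation. If $T$ is its unit tangent, then $\tau=\langle X_a,T\rangle$ and $\nu=\langle X_a,iT\rangle$ solve a smooth autonomous system with initial value $(0,a)$. The function $\tau$ vanishes only at the point closest to the origin. This point divides $X_a$ into two arms, along which $r$ increases to infinity. The curve $X_0$ is symmetric about the origin.

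Every horizontal section of the surface is a rotated copy of $X_a$, so the surface is embedded exactly when $X_a$ is.

\begin{thm}\label{threshold}
For each $h\in(0,\infty)$ there are numbers $0<a_1(h)<a_2(h)<\cdots$, tending to infinity, with the following properties. The curve $X_a$ is embedded if and only if $a\le a_1(h)$. It has exactly $j$ double points if $a_j(h)<a\le a_{j+1}(h)$. Moreover,
\[
a_j(h)<h\sqrt{4j^2-1}\qquad\text{and}\qquad\lim_{h\to\infty}\frac{a_j(h)}h=\sqrt{4j^2-1}.
\]
\end{thm}

Each arm is a polar graph $\theta=V(r)$, where $V$ solves \eqref{main} for $r>a$. Let $G=\sqrt{1+\eps^2r^2}$ and define $\psi\in(-\frac\pi2,\frac\pi2)$ by
\[
\tan\psi=\frac{rV'}G=-\frac{\nu}{\tau G}.
\]
Then $W=G/(r\cos\psi)$ and $\dv(\nabla u/W)=(r\sin\psi)'/r$. So \eqref{main} takes the equivalent forms
\begin{equation}\label{psi}
\psi'=\frac rG-\frac{\tan\psi}r,\qquad V'=r-G\psi'.
\end{equation}
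For $a>0$ the curve is tangent to the circle $r=a$. We may therefore label the arms $V_\pm$ so that $V_+(a)=V_-(a)$ and $\psi_\pm\to\pm\frac\pi2$ as $r\downarrow a$. Put $\delta_a=\psi_+-\psi_-$ for $r>a$, and $\delta_a=\pi$ for $r\le a$. Solutions of \eqref{psi} do not cross, so $\delta_a>0$. For $a=0$ the arms differ by a half-turn, so $X_0$ is embedded and $\delta_0=0$.

\begin{lem}\label{gap}
For $a>0$, the function $V_+-V_-$ increases strictly from $0$ to the finite limit
\[
\Theta(a)=\pi G(a)+\int_a^\infty G'\delta_a\,dr=\pi+\int_0^\infty G'\delta_a\,dr .
\]
\end{lem}

\begin{proof}
We have $r/G\to h$. So for any $M$ and all large $r$, $\psi'\ge h/2$ wherever $\tan\psi\le M$. Hence $\psi_\pm\to\frac\pi2$. Next,
\[
\delta_a'=-\frac{\tan\psi_+-\tan\psi_-}{r}<0,
\]
and $\delta_a'\le-2\delta_a/r$ wherever $\psi_-\ge\frac\pi4$. Thus $\delta_a=O(r^{-2})$. By \eqref{psi}, $(V_+-V_-)'=-G\delta_a'>0$. Integrating by parts and using $0\le G'\le\eps$ gives the result.
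\end{proof}

\begin{lem}\label{monotone}
With $\Theta(0)=\pi$, the function $\Theta$ is an increasing homeomorphism from $[0,\infty)$ onto $[\pi,\infty)$.
\end{lem}

\begin{proof}
Let $a<\tilde a$. At $r=\tilde a$, both solutions belonging to $a$ lie strictly between $-\frac\pi2$ and $\frac\pi2$. So they stay strictly between the two solutions belonging to $\tilde a$. Hence $\delta_a<\delta_{\tilde a}$ for all $r>a$, and $\Theta(a)<\Theta(\tilde a)$.

By continuous dependence of $(\tau,\nu)$ on its initial value, $\delta_a(r)$ is continuous in $a\ge0$ whenever $r\ne a$. Dominated convergence shows that $\Theta$ is continuous. Finally, $\Theta(a)\ge\pi G(a)\to\infty$.
\end{proof}

\begin{lem}\label{largepitch}
For fixed $\lambda>0$, $\Theta(\lambda h)\to\pi\sqrt{1+\lambda^2}$ as $h\to\infty$.
\end{lem}

\begin{proof}
In the variable $s=r/h$, equation \eqref{psi} reads
\[
\frac{d\psi}{ds}=\frac{h^2s}{\sqrt{1+s^2}}-\frac{\tan\psi}s .
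\]
Fix $\eta\in(0,\frac\pi4)$. For large $h$, the right side exceeds $\pi/\eta$ whenever $s\ge\lambda$ and $\psi\le\frac\pi2-\eta$. So for $s\ge\lambda+\eta$ we have $\psi_-\ge\frac\pi2-\eta$, and hence $\delta_{\lambda h}\le\eta(\lambda+\eta)^2s^{-2}$. Since $G'\,dr\le ds$,
\[
0<\Theta(\lambda h)-\pi\sqrt{1+\lambda^2}\le\pi\eta+\eta(\lambda+\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Double points occur at the radii $r>a$ where $V_+-V_-\in2\pi\mathbf Z$. By Lemma \ref{gap}, there is exactly one for each integer $j\ge1$ with $2\pi j<\Theta(a)$. By Lemma \ref{monotone} we can define $a_j$ by $\Theta(a_j)=2\pi j$, and the count follows. The upper bound is the inequality $\pi G(a_j)<\Theta(a_j)$. The limit follows from Lemma \ref{largepitch} and monotonicity.
\end{proof}

\section{Rotating hypersurfaces in all dimensions}\label{higher}

\begin{thm}\label{alldim}
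Let $n\ge2$ and $0<h\le\infty$, with $n\ge3$ if $h=\infty$. There is a properly embedded helicoidal hypersurface $\Sigma_v\subset\R^{n+1}$ of pitch $h$, diffeomorphic to $\R^n$, that rotates with unit speed under the MCF and satisfies
\begin{equation}\label{growth}
v=\frac{\rho^2}{2(n-1)}-\frac{\log(1+\rho)}{h^2}+O(1).
\end{equation}
If $h<\infty$, it also translates with velocity $-h\partial_z$, and it does not split off a line.

If $h=\infty$, then $\Sigma_v=\Gamma\times\R$, where $\Gamma\subset\R^n$ is a properly embedded rotator that is not a translator and does not split off a line. For $n=3$, the surface $\Gamma$ has no continuous symmetry.
\end{thm}

For $n=2$ this is the surface generated by $X_0$. The rotator $\Gamma$ is a hyperplane that has been twisted about $P$, on the sphere of radius $\rho$, through the angle $\rho^2/(2n-2)+O(1)$.

We build the barriers from the solution $B(\rho)$ of
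\begin{equation}\label{bowl}
Q[B]=(n-1)\frac{B'}\rho+\frac{\eps^2B''}{\eps^2+B'^2}=1,\qquad B(0)=B'(0)=0 .
\end{equation}
For $\eps=0$ this is $B=\rho^2/(2n-2)$. For $\eps>0$ the graph of $hB$ is the bowl of speed $h$. It is smooth and strictly convex, and $B'=\rho/(n-1)-\eps^2/\rho+O(\rho^{-2})$; see \cite{AW,CSS}. So $B$ has the form \eqref{growth}, and by \eqref{bowl},
\[
c\le\frac{B'}\rho\le\frac1{n-1},\qquad 0\le B''\le C .
\]
In this section $c$, $C$ and $C_0$ are positive constants depending only on $n$ and $\eps$. Comparing \eqref{radial} with \eqref{bowl} shows that $B$ is a subsolution. To get a supersolution, we first reduce its slope and then correct it near $P$.

Choose $q_0\in(0,\frac12)$ with $q_0(nB'/\rho+B'')\le\frac12$. Choose a smooth nondecreasing function $q$ with $q(t)=q_0$ for $t\le2$ and $q(t)=1-t^{-3}$ for $t\ge3$. For $R\ge1$, define $F$ by $F(0)=0$ and $F'=q(\rho/R)B'$.

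\begin{lem}\label{slope}
The function $F-B$ is bounded, $c\rho\le F'\le C\rho$ and $0\le F''\le C$. If $R$ is large, then $Q[F]\le1-c(R/\rho)^3$ for $\rho\ge R$.
\end{lem}

\begin{proof}
Write $q$ for $q(\rho/R)$. We have $0\le\rho\,\partial_\rho q\le C(1-q)$, so $0\le F''\le qB''+C(1-q)$. Also $B'-F'=O(\rho^{-2})$ for fixed $R$. This proves the first statement.

Let $b=1-(n-1)B'/\rho$. By \eqref{bowl}, $0\le b\le C\rho^{-2}$. Therefore
\[
Q[F]\le q(1-b)+\frac bq+C\frac{1-q}{\rho^2}\le1-(1-q)(1-C\rho^{-2}).
\]
Finally, $1-q\ge\frac1{27}(R/\rho)^3$ for $\rho\ge R$.
\end{proof}

Let $\chi$ be a smooth function with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $K>0$ put
\[
S=\sqrt{1+r^2\rho^2},\qquad g=K\chi(\rho/R)\,\rho^{-2}S^{1/2}.
\]
We write $C_K$ for constants that may also depend on $K$, but not on $R$. The derivative $\partial_\rho$ is taken along rays from the origin, and $\partial_r$ is taken with $x'$ fixed.

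\begin{lem}\label{correction}
The function $g$ is bounded, and for $\rho\ge R$,
\begin{gather*}
|\nabla g|\le C_K\rho^{-1}S^{-1/2},\qquad |D^2g|\le C_K,\qquad |g_{\rho\rho}|\le C_K\rho^{-3},\\
\frac{g_r}r\ge-C_K\rho^{-3},\qquad \Delta g\ge\frac K4\chi S^{-3/2}-C_K\rho^{-3}.
\end{gather*}
\end{lem}

\begin{proof}
Write $g=K\omega(\rho)Z(s)$, where $s=r\rho$ and $Z=(1+s^2)^{1/4}=S^{1/2}$. Then $|\omega^{(i)}|\le C\rho^{-2-i}$ for $i\le2$, and $S\le2\rho^2$, so $Z\le2\rho$. The polynomial $S^2$ satisfies $|\nabla S^2|\le C\rho S$ and $|D^2S^2|\le C\rho^2$. This gives the first two estimates.

Along rays $\rho\,\partial_\rho s=2s$, and $|sZ'|+|s^2Z''|\le CZ$. This gives the third. The fourth holds because $Z(s)$ increases with $r$ and $\partial_r\rho=r/\rho$.

Finally, $|\nabla s|^2=\rho^2+3r^2$ and $\Delta s=\rho/r+(n+1)r/\rho$. Hence
\[
\big|\Delta g-K\chi\,(Z''+Z'/s)\big|\le C_K\rho^{-4}Z,
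\]
and $Z''+Z'/s=S^{-3/2}-\frac34s^2S^{-7/2}\ge\frac14S^{-3/2}$.
\end{proof}

\begin{lem}\label{super}
For suitable $K$ and $R$, the function $F-g$ is a supersolution.
\end{lem}

\begin{proof}
Let $v=F-g$. For $\rho\le R$ we have $v=q_0B$, and $Q[v-\theta]\le\frac12$ by \eqref{radial}.

Let $\rho\ge R$, with $R$ large in terms of $K$. Then $|\nabla g|\le F'/2$, so $r^2W^2\ge\max(1,cS^2)$. The matrix $M(p)=I-p\otimes p/(E+|p|^2)$ satisfies $|D_pM|\le C/|p|$. Hence
\[
|M(\nabla v)-M(\nabla F)|\le C_K\rho^{-2}S^{-1/2}.
\]
Also $\operatorname{tr}(M(\nabla F)D^2g)\ge\Delta g-|g_{\rho\rho}|$. So \eqref{axial} and Lemma \ref{correction} give
\begin{equation}\label{estimate}
Q[v-\theta]\le\Phi-\frac K4\chi S^{-3/2}+C_K\big(\rho^{-3}+\rho^{-2}S^{-1/2}\big),
\end{equation}
where
\[
\Phi=(n-1)\frac{F'}\rho+\frac{EF''}{E+F'^2}+\frac{F'}{\rho\,r^2W^2}.
\]

For $\rho\le2R$ we have $\Phi\le nF'/\rho+F''\le\frac12$. So the right side of \eqref{estimate} is less than $1$ there when $R$ is large.

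For $\rho\ge2R$ we use $\Phi\le Q[F]+C_0S^{-2}$, where $C_0$ does not depend on $K$ or $R$. Take $K=4(C_0+1)$. By Young's inequality, $C_K\rho^{-2}S^{-1/2}\le S^{-3/2}+C_K^{3/2}\rho^{-3}$. So \eqref{estimate} and Lemma \ref{slope} give, with a new $C_K$,
\[
Q[v-\theta]\le1-(cR^3-C_K)\rho^{-3}.
\]
This is at most $1$ when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alldim}]
Let $v_-=B$, and let $v_+$ be $F-g$ plus a constant so large that $v_-\le v_+$. Theorem \ref{construction} gives an axial solution $v=B+O(1)$ and the properly embedded soliton $\Sigma_v$.

Suppose that $\alpha\partial_\theta+\mathbf c$ is tangent to $\Sigma_v$, with $\alpha$ and $\mathbf c$ constant. It is tangent to $\Lambda$, so $\mathbf c=\mathbf c'+\beta\partial_z$ with $\mathbf c'\in P$. Tangency to $N_v$ means that $\partial_{\mathbf c'}v=\alpha-\eps\beta$. Thus $v$ is affine on lines parallel to $\mathbf c'$. By \eqref{growth}, $\mathbf c'=0$, and so $\alpha=\eps\beta$.

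For $h<\infty$ it follows that no nonzero constant field is tangent to $\Sigma_v$. For $h=\infty$ it follows that no nonzero field $\alpha\partial_\theta+\mathbf c$ on $\R^n$ is tangent to $\Gamma$. Hence $\Gamma$ does not split off a line. If it translated with velocity $\mathbf c$, then $\partial_\theta-\mathbf c$ would be tangent to it by \eqref{soliton}, so it is not a translator. When $n=3$, every Killing field of $\R^3$ tangent to the line $P$ has the form $\alpha\partial_\theta+\mathbf c$, so $\Gamma$ has no continuous symmetry.
\end{proof}

\section{Periodic translating surfaces without helicoidal symmetry}\label{periodic}

In this section $n=2$ and $h<\infty$. Recall that a grim reaper of speed $h$ has width $\pi/h$.

\begin{thm}\label{translators}
Let $0<h<\infty$.
\begin{enumerate}
\item[(a)] For every $d>0$ there is a properly immersed surface $\Sigma_v\subset\R^3$ with
\[
v=\tfrac12|x-(d,0)|^2-h^{-2}\log(1+|x|)+O(1).
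\]
\item[(b)] For every $\lambda>1$ there is $w_0(\lambda)$, independent of $h$, with the following property. For every $w\ge\max(w_0(\lambda),\lambda\pi/h)$ there is an embedded surface $\Sigma_v$ in the slab $|x_1|<w/2$ with
\[
v=-\frac{w^2}{\pi^2}\log\cos\frac{\pi x_1}w+\sqrt{\frac{w^2}{\pi^2}-\frac1{h^2}}\;|x_2|+O(1).
\]
Its closure contains both boundary planes of the slab.
\end{enumerate}
In both cases $\Sigma_v$ is complete and diffeomorphic to the plane. It translates with velocity $-h\partial_z$, is invariant under $z\mapsto z+2\pi h$, and has no continuous symmetry. Different values of $d$ or $w$ give non-congruent surfaces.
\end{thm}

After scaling, every speed and every period occurs. In (a), the two halves of the surface follow helicoidal ends whose axes are a distance $2d$ apart. In (b), each sheet stays at bounded vertical distance from two halves of tilted grim reapers, so the surface is a tower of the kind considered in \cite[Remark 1.2]{CO}. The picture of a stack of sheets joined by a helicoidal column comes from minimal surfaces; see \cite{TW}.

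\begin{lem}\label{shifted}
Let $\varrho=|x-(d,0)|$. On $\R^2\setminus\{0\}$ there are a subsolution and a supersolution, both equal to $B(\varrho)+O(1)$.
\end{lem}

\begin{proof}
Let $\theta_d$ be the polar angle about $(d,0)$. On $\{\varrho>d\}$, the function $\beta=\theta-\theta_d$ has a single-valued branch with $|\beta|\le\arcsin(d/\varrho)$. The operator $Q$ is translation invariant. So if $V(r)$ is a subsolution or supersolution, then so is $V(\varrho)+\beta$.

For the supersolution, take the arm $V_-$ of $X_a$, with $a>\max(1,d)$. By \eqref{psi}, $\psi_-$ increases from $-\frac\pi2$ until its first zero $a'$. Since $G/r\ge\eps$ and $r\ge1$,
\[
V_-(a)-V_-(a')=\int_{-\pi/2}^0\frac{(G/r)|\tan\psi|}{r/G+|\tan\psi|/r}\,d\psi
\ge\int_{-\pi/2}^0\frac{\eps|\tan\psi|}{h+|\tan\psi|}\,d\psi=:2m_0 .
\]
The number $m_0>0$ does not depend on $a$. Choose $a$ so large that $|\beta|<m_0$ for $\varrho\ge a$, and add a constant to $V_-$ so that $V_-(a)=-V_-(a')$. Then $V_-(\varrho)+\beta$ is positive at $\varrho=a$ and negative at $\varrho=a'$. So we get a supersolution by taking $0$ for $\varrho\le a$, $V_-(\varrho)+\beta$ for $\varrho\ge a'$, and the minimum of the two in between.

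We must check that $V_--B$ is bounded. Let $U$ be the solution from Theorem \ref{alldim}, so that $U-B$ is bounded. Its angle $\psi$ solves \eqref{psi} on $(0,\infty)$, and so lies between $\psi_-$ and $\psi_+$ for $r>a$. Hence $0<U'-V_-'<V_+'-V_-'$, and the right side is integrable by Lemma \ref{gap}.

For the subsolution, let $V=B-K/r$ with $K\ge0$. The function $p\mapsto(E+p^2)^{-1}$ has derivative at least $-2p^{-3}$ for $p>0$. So \eqref{radial} gives, for $r\ge1$,
\[
Q[V-\theta]\ge\frac{B'}r+\frac K{r^3}+\frac{E(B''-2Kr^{-3})}{E+(B'+Kr^{-2})^2}\ge1+\frac K{r^3}\Big(1-\frac C{r^2}\Big),
\]
with $C$ independent of $K$. Fix $R>\max(1,d,\sqrt C)$, and consider the two subsolutions
\[
B(|x|)-\frac{3K}{4R}\qquad\text{and}\qquad B(\varrho)-\frac K\varrho+\beta\quad(\varrho\ge R).
\]
For large $K$, the first is the larger at $\varrho=R$ and the second is the larger at $\varrho=2R$. Take the first for $\varrho\le R$, the second for $\varrho\ge2R$, and their maximum in between.
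\end{proof}

For part (b) we rescale. Put $(x,y)=\frac\pi w(x_1,x_2)$, multiply $v$ by $\kappa=\pi^2/w^2$, and replace $\eps$ by $\pi/(hw)$. In the next two lemmas $\eps$, $r$, $v$ and $Q$ refer to the rescaled problem, which is
\begin{equation}\label{rescaled}
Q[v-\kappa\theta]=1\quad\text{on }\{|x|<\tfrac\pi2\}\setminus\{0\},\qquad 0<\eps\le1/\lambda .
\end{equation}
Let $b=\sqrt{1-\eps^2}$, $b_0=\sqrt{1-\lambda^{-2}}$ and $T=\tan x$. All constants in these lemmas, including the implied ones, depend only on $\lambda$. The sign of $Q[u]-1$ is that of
\begin{align*}
\mathcal E[u]&=(\eps^2+|\nabla u|^2)(Q[u]-1)\\
&=(\eps^2+u_y^2)(u_{xx}-1)-2u_xu_yu_{xy}+(\eps^2+u_x^2)u_{yy}-u_x^2 .
\end{align*}
We first find strict barriers for $\kappa=0$. They are modelled on $\log\cosh y-\log\cos x$, whose level curves are the Angenent ovals. These ovals are also used to build barriers in slabs in \cite{BLT}.

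\begin{lem}\label{models}
There are $c_1>0$ and smooth functions $u_\pm$ on the strip, even in $x$ and in $y$, such that:
\begin{enumerate}
\item $u_\pm=-\log\cos x+b|y|+O(1)$;
\item $\mp\mathcal E[u_\pm]\ge0$ everywhere, and $\mp\mathcal E[u_\pm]\ge c_1(y^2+T^2)$ for $|y|\le1$;
\item at the origin, $D^2u_+\ge c_1I$, $\Delta u_+\le1-c_1$ and $D^2u_-\ge(1+c_1)I$;
\item for $u=u_\pm$, the derivatives $u_y,u_{xy},u_{yy}$ are bounded, $u_x=O(T)$, $u_{xx}=O(1+T^2)$, and the third derivatives are bounded for $r\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<\gamma\le2/b_0$ and $|c|\le b_0^2/4$, put $m=\cosh^{-2}\gamma y$ and
\[
u=-\log\cos x+\frac b\gamma\log\cosh\gamma y+\frac c2\,m\cos^2x .
\]
Then
\begin{align*}
u_x&=T(1-cm\cos^2x), & u_{xx}&=1+T^2-cm+2cm\sin^2x,\\
u_y&=(b-\gamma cm\cos^2x)\tanh\gamma y, & u_{yy}&=\gamma m\,(b+O(c)),
\end{align*}
and $u_{xy}=O(cmT)$. In particular $\eps^2+u_y^2-1=m(-b^2+O(c))$. Substituting,
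\[
\frac{\mathcal E[u]}m=-c(\eps^2+u_y^2)+T^2\big(b\gamma-b^2+O(c)\big)+\eps^2\gamma\big(b+O(c)\big).
\]
Also $|u_y|\ge\frac12b_0|\tanh\gamma y|$, and $D^2u(0)$ is diagonal with entries $1-c$ and $\gamma(b-\gamma c)$.

Fix $c_0\in(0,b_0^2/4]$ so small that both terms $O(c)$ in the formula for $\mathcal E$ are at most $b_0^2/4$ in absolute value when $|c|\le c_0$. Define $u_+$ by $c=c_0$ and $\gamma=c_0/4$. Then
\[
\mathcal E[u_+]\le-m\big(c_0u_y^2+\tfrac12b_0^2T^2\big).
\]
Define $u_-$ by $c=-c_0$ and $\gamma=2/b$. Then
\[
\mathcal E[u_-]\ge m\big(c_0u_y^2+\tfrac12T^2\big).
\]
All four claims follow from these formulas.
\end{proof}

\begin{lem}\label{slab}
There is $\kappa_0>0$ such that for $0<\kappa\le\kappa_0$, equation \eqref{rescaled} has a subsolution and a supersolution that are invariant under $\sigma$ and equal $-\log\cos x+b|y|+O(1)$.
\end{lem}

\begin{proof}
With $\chi$ as in Section \ref{higher}, let $\beta=-\chi(2|y|)\arctan(x/y)$. This function is smooth, bounded and $\sigma$-invariant, and it vanishes for $|y|\le\frac12$. The multivalued function $\theta-\beta$ is locally constant for $|y|\ge1$. Its first and second derivatives are bounded outside any disk about the origin.

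By Lemma \ref{models}, there is $r_0\in(0,\frac14)$ such that the inequalities in (3) hold for $r\le r_0$ with $c_1/2$ in place of $c_1$. Let $\omega=r(1-\chi(r/r_0))$, and for $\eta>0$ put
\[
\hat v_\pm=u_\pm\mp\eta\omega+\kappa\beta,\qquad\text{so that}\qquad
\hat v_\pm-\kappa\theta=u_\pm\mp\eta\omega-\kappa(\theta-\beta).
\]

For $|y|\ge1$ the added terms are locally constant. So there $\hat v_+$ is a supersolution and $\hat v_-$ is a subsolution.

For $|y|\le1$ and $r\ge r_0$, property (2) gives $\mp\mathcal E[u_\pm]\ge c_2(1+T^2)$ for some $c_2>0$. By (4), the added terms change $\mathcal E$ by at most $C(\eta+\kappa)(1+T^2)$ when $\eta,\kappa\le1$. Fix $\eta\le1$ with $2C\eta<c_2$. Then the signs are preserved for all $\kappa\le\eta$.

For $r\le r_0$ we have $\hat v_\pm=u_\pm\mp\eta r=u_\pm(0)\mp\eta r+O(r^2)$, independently of $\kappa$. For $r_1>0$ put
\[
k_+=u_+(0)-2\eta r_1,\qquad k_-=u_-(0)+2\eta r_1+\tfrac12r^2 .
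\]
By \eqref{radial} and scaling, $k_+$ is a supersolution and $k_-$ is a subsolution for every $\kappa$. Fix $r_1<r_0/3$ so small that $\pm(\hat v_\pm-k_\pm)$ is positive at $r=r_1$ and negative at $r=3r_1$.

The coefficient matrix of $Q$ has one eigenvalue equal to $1$ and the other in $(0,1]$. Also $D^2r\ge0$. So for $r_1\le r\le r_0$,
\[
Q[\hat v_+-\kappa\theta]\le1-\frac{c_1}2+\frac{C\kappa}{r_1^2},\qquad
Q[\hat v_--\kappa\theta]\ge1+\frac{c_1}2-\frac{C\kappa}{r_1^2}.
\]
Choose $\kappa_0\le\eta$ with $C\kappa_0/r_1^2\le c_1/2$. Then $\hat v_+$ is a supersolution and $\hat v_-$ is a subsolution for all $r\ge r_1$.

Finally, let $v_\pm=k_\pm$ for $r\le r_1$ and $v_\pm=\hat v_\pm$ for $r\ge3r_1$. In between, let $v_+=\min(k_+,\hat v_+)$ and $v_-=\max(k_-,\hat v_-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{translators}]
For (a), take the barriers of Lemma \ref{shifted}. For (b), put $w_0=\pi/\sqrt{\kappa_0}$ and take the barriers of Lemma \ref{slab}, scaled back. In each case their difference is bounded, so we can order them by adding a constant to the supersolution. Theorem \ref{construction} gives a translator $\Sigma_v$, diffeomorphic to the plane, with the stated asymptotics. It is invariant under $z\mapsto z+2\pi h$ by the definition of $N_v$.

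In case (a) the immersion is proper, and hence complete. In case (b) we have $v\circ\sigma=v$, so $\Sigma_v$ is properly embedded in the open slab. A divergent path of finite length in $\Sigma_v$ would therefore converge to a point of a boundary plane. After applying $\sigma$ if necessary, its tail lies in $N_v$. Along the tail, $z$ and a continuous branch of $\theta$ converge, so $v$ stays bounded. This is impossible, since $v\to\infty$ at the sides of the strip. Thus $\Sigma_v$ is complete. On a horizontal segment approaching any point of a boundary plane, $f\to-\infty$, so the segment meets $N_v$ arbitrarily close to that point. This proves the claim about the closure.

A continuous symmetry of $\Sigma_v$ is tangent to the $z$-axis, so it has the form $\alpha\partial_\theta+\beta\partial_z$ with constants $\alpha,\beta$. By \eqref{normal}, $\alpha(1-\partial_\theta v)=\beta/h$. Hence $\alpha\ne0$ and $\partial_\theta v$ is constant. Integrating around a small circle gives $\partial_\theta v=0$. In (a) this contradicts $v(x)-v(-x)=-2dx_1+O(1)$. In (b) it contradicts the fact that $v\to\infty$ along circular arcs that run to the sides of the strip.

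In (b), the width $w$ is the distance between the two planes in the closure, so it is a congruence invariant. In (a), a congruence from $\Sigma_v$ to $\Sigma_{\tilde v}$ preserves the zero set $\Lambda$ of $H$, and maps $N_v$ to $N_{\tilde v}$ or $\sigma N_{\tilde v}$. So $\tilde v\circ O=\pm v+\text{const}$ for some $O\in O(2)$, and the asymptotics force $\tilde d=d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. \textbf{101} (1975), 418--446.

\bibitem{AW} S. J. Altschuler and L. F. Wu, \emph{Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 101--111.

\bibitem{BLT} T. Bourni, M. Langford and G. Tinaglia, \emph{On the existence of translating solutions of mean curvature flow in slab regions}, Anal. PDE \textbf{13} (2020), 1051--1072.

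\bibitem{CO} J.-E. Chang and Y. S. Ooi, \emph{Asymptotic geometry and rigidity of periodic translating solitons}, arXiv:2612.10807.

\bibitem{CSS} J. Clutterbuck, O. C. Schn\"urer and F. Schulze, \emph{Stability of translating solutions to mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{29} (2007), 281--293.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{The Calabi--Yau conjectures for embedded surfaces}, Ann. of Math. \textbf{167} (2008), 211--243.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Hcsf} H. P. Halldorsson, \emph{Self-similar solutions to the curve shortening flow}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5285--5309.

\bibitem{H} H. P. Halldorsson, \emph{Helicoidal surfaces rotating/translating under the mean curvature flow}, Geom. Dedicata \textbf{162} (2013), 45--65; arXiv:1106.4583.

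\bibitem{HS} R. Hardt and L. Simon, \emph{Boundary regularity and embedded solutions for the oriented Plateau problem}, Ann. of Math. \textbf{110} (1979), 439--486.

\bibitem{HIMW} D. Hoffman, T. Ilmanen, F. Mart\'in and B. White, \emph{Graphical translators for mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No. 117.

\bibitem{HW} D. Hoffman and B. White, \emph{Limiting behavior of sequences of properly embedded minimal disks}, arXiv:1706.06186.

\bibitem{Ilm} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no. 520.

\bibitem{KP} D. Kim and J. Pyo, \emph{Existence and asymptotic behavior of helicoidal translating solitons of the mean curvature flow}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 5897--5919.

\bibitem{Kor} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. \textbf{45}, Part 2 (1986), 81--89.

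\bibitem{LRS1} R. F. de Lima, A. K. Ramos and J. P. dos Santos, \emph{Solitons to mean curvature flow in the hyperbolic 3-space}, arXiv:2307.14136.

\bibitem{LRS2} R. F. de Lima, A. K. Ramos and J. P. dos Santos, \emph{Rotators-translators to mean curvature flow in $\mathbb H^2\times\mathbb R$}, arXiv:2402.04757.

\bibitem{St} S. Steinbr\"uchel, \emph{Boundary regularity of minimal oriented hypersurfaces on a manifold}, ESAIM Control Optim. Calc. Var. \textbf{28} (2022); arXiv:2005.05180.

\bibitem{TW} M. Traizet and M. Weber, \emph{Hermite polynomials and helicoidal minimal surfaces}, Invent. Math. \textbf{161} (2005), 113--149.

\bibitem{Wang} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. \textbf{173} (2011), 1185--1239.

\end{thebibliography}

\end{document}
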